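\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[table]{xcolor}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\ILS}{ILS}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sh}{\cellcolor{lightgray}}

\title{Latin squares with disjoint subsquares of unequal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition $h_1\ge h_2\ge\dots\ge h_k$ of $n$ is realized by a latin square of
order $n$ having disjoint subsquares of orders $h_1,\dots,h_k$. The inequality
$h_1\le h_3+\dots+h_k$ is known to be necessary, and Kemp and Lefevre showed that
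$h_1=h_2=h_3$ is sufficient. We prove that $h_1\le h_4+\dots+h_k$ is sufficient,
and that $h_k$ may be counted twice in this sum when $k\ge6$. We also determine
existence completely when $h_2+h_3\ge n/2$. These results contain the theorem of
Kemp and Lefevre, and they prove Colbourn's conjecture that a realization exists
whenever $k\ge5$ and $h_1\le(k-2)h_k$.
\end{abstract}

\section{Preliminaries}

An $n\times n$ array on $n$ symbols is a \emph{latin square} of order $n$ if no
symbol is repeated in a row or in a column. If some $m$ rows and $m$ columns meet
in a latin square of order $m$, then they form a \emph{subsquare}. We call two
subsquares \emph{disjoint} when their sets of rows, their sets of columns and
their sets of symbols are each disjoint.

Let $P=(h_1\dots h_k)$ be a partition of $n$. A latin square of order $n$ that
contains pairwise disjoint subsquares of orders $h_1,\dots,h_k$ is a
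\emph{realization} of $P$, or an $\RP(P)$. We list the parts so that
$h_1\ge\dots\ge h_k>0$, and use exponents for repeated parts.
Figure~\ref{fig:example} shows an example.

\begin{figure}[h]
\centering
$\arraycolsep=4pt\begin{array}{|c|c|c|c|c|c|}\hline
\sh1&\sh2&4&3&6&5\\\hline
\sh2&\sh1&5&6&3&4\\\hline
4&6&\sh3&5&1&2\\\hline
3&5&6&\sh4&2&1\\\hline
6&4&1&2&\sh5&3\\\hline
5&3&2&1&4&\sh6\\\hline
\end{array}$
\caption{An $\RP(2^11^4)$.}
\label{fig:example}
\end{figure}

The question of which partitions have realizations goes back to Fuchs
(see \cite{KD}). It was answered for $k\le4$ by Heinrich \cite{H91} and for $k=5$
by Kemp \cite{K5}. The answer is also known when the parts have one size
\cite{DP} or two sizes \cite{H82,KS}, and when all but two parts are equal
\cite{KLrational}. Our proofs need the next four theorems. The third was obtained
by Colbourn apart from some cases, which were later supplied by Kemp.

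\begin{theorem}[\cite{DP}]\label{thm:one}
An $\RP(a^k)$ exists for all $a\ge1$ and $k\ge3$.
\end{theorem}

\begin{theorem}[\cite{H82,KS}]\label{thm:two}
If $k\ge5$ and $b<a\le(k-2)b$, then an $\RP(a^1b^{k-1})$ exists.
\end{theorem}

\begin{theorem}[\cite{C,K5}]\label{thm:ratio}
If $k\ge5$ and $h_1\le3h_k$, then an $\RP(h_1\dots h_k)$ exists.
\end{theorem}

\begin{theorem}[\cite{C}]\label{thm:necessary}
If $k\ge3$ and an $\RP(h_1\dots h_k)$ exists, then $h_1\le h_3+\dots+h_k$, and
every $S\subseteq\{1,\dots,k\}$ satisfies
\[
n^2-\sum_{i=1}^kh_i^2\ge3\Big(\sum_{i\in S}h_i\Big)\Big(\sum_{i\notin S}h_i\Big).
\]
\end{theorem}

Colbourn \cite{C} conjectured two sufficient conditions for general $k$. Kemp and
Lefevre proved the first, and theirs is the closest earlier result to ours.

\begin{theorem}[\cite{KLthree}]\label{thm:KL}
If $k\ge3$ and $h_1=h_2=h_3$, then an $\RP(h_1\dots h_k)$ exists.
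\end{theorem}

The second condition is the following.

\begin{conjecture}[\cite{C}]\label{conj}
If $k\ge5$ and $h_1\le(k-2)h_k$, then an $\RP(h_1\dots h_k)$ exists.
\end{conjecture}

A rational relaxation of Conjecture~\ref{conj} was proved in \cite{KLrational},
which shows that some multiple of each such partition has a realization. We prove
the conjecture itself, and extend Theorem~\ref{thm:KL}, by means of the following
result.

\begin{theorem}\label{thm:main}
Let $P=(h_1\dots h_k)$ be a partition of $n$ with $k\ge3$, and let
$r=\sum_{i=4}^kh_i$.
\begin{enumerate}
\item[(a)] If $h_1\le r$, then an $\RP(P)$ exists.
\item[(b)] If $k\ge6$ and $h_1\le r+h_k$, then an $\RP(P)$ exists.
\item[(c)] If $h_2+h_3\ge n/2$, then an $\RP(P)$ exists if and only if
\begin{equation}\label{eq:exact}
(h_1-h_2)(h_3-r)+(h_1-h_3)(h_2-r)\le r^2-\sum_{i=4}^kh_i^2.
\end{equation}
\end{enumerate}
\end{theorem}

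Part (a) differs from the first necessary condition in
Theorem~\ref{thm:necessary} only by the term $h_3$, and it covers every partition
with $h_1\le n/4$. Our proof does not use Theorem~\ref{thm:KL}.

We now fix some notation. Write $[m]=\{1,\dots,m\}$. For a sequence $X$ of
non-negative integers, $|X|$ is the sum of its terms, and $(g,X)$ is $X$ with an
extra term $g$. A realization of a sequence means a realization of the partition
formed by its positive terms. An ordered triple $(t_1,t_2,t_3)$ has $t_p$ in
\emph{coordinate} $p$, and it \emph{uses} the ordered pairs $(t_1,t_2)$,
$(t_2,t_3)$ and $(t_3,t_1)$ in \emph{positions} 1, 2 and 3 respectively.

\begin{definition}
An \emph{outline square} associated to $(h_1\dots h_k)$ is a multiset of ordered
triples from $[k]$ that uses every pair $(i,j)\in[k]^2$ exactly $h_ih_j$ times in
each position.
\end{definition}

The usual array form is recovered by reading $(i,j,l)$ as a copy of symbol $l$ in
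cell $(i,j)$. Hilton \cite{Hilton} proved that every outline square arises from a
latin square by amalgamating rows, columns and symbols. This has the following
consequence.

\begin{lemma}[\cite{Hilton,KMS}]\label{lem:lift}
If some outline square associated to $P=(h_1\dots h_k)$ contains $h_i^2$ copies
of $(i,i,i)$ for every $i\in[k]$, then an $\RP(P)$ exists.
\end{lemma}

Section~\ref{sec:packings} turns the existence of a realization into a packing
problem. In Section~\ref{sec:circulant} a circulant construction solves this
problem when $h_1+h_2\le n/2$, which leads to part (a). Section~\ref{sec:cyclic}
uses cyclic sequences to obtain parts (b) and (c), and ends with an application
to incomplete latin squares.

\section{Packings}\label{sec:packings}

We set one subsquare aside, together with all its rows, columns and symbols. The
entries that remain are subject only to upper bounds on pairs.

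\begin{definition}
Let $X=(x_1,\dots,x_N)$ be a sequence of non-negative integers. A
\emph{$q$-packing} of $X$ is a multiset of ordered triples, each consisting of
three distinct elements of $[N]$, such that
\begin{enumerate}
\item each pair $(i,j)$ is used at most $x_ix_j$ times in each position;
\item each $i\in[N]$ occurs exactly $x_i(q-x_i)$ times in each coordinate.
\end{enumerate}
\end{definition}

The next lemma is an outline form of the idea behind Ryser's embedding theorem
\cite{Ryser}. A completion of the same kind is used in \cite{Kils}.

\begin{lemma}\label{lem:packing}
Let $g\ge0$ and $q=|X|-g$. Then $(g,X)$ has a realization if and only if $X$ has
a $q$-packing.
\end{lemma}
\begin{proof}
Give the term $g$ the index $0$. In a realization, label each row, column and
symbol by the index of its subsquare. Each entry outside the subsquares then
gives a triple of distinct labels. Keep those triples that avoid $0$; they
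satisfy the first condition. There are $x_i(|X|-x_i)$ entries with first label
$i\in[N]$ and second label in $[N]\setminus\{i\}$, and exactly $gx_i$ of them have
third label $0$. So $i$ occurs $x_i(q-x_i)$ times in the first coordinate, and
likewise in the other two.

Conversely, take a $q$-packing. For distinct $i,j\in[N]$, let $L_p(i,j)\ge0$ be
$x_ix_j$ minus the number of uses of $(i,j)$ in position $p$. Then
\[
\sum_{j\ne i}L_p(i,j)=\sum_{j\ne i}L_p(j,i)=x_i(|X|-x_i)-x_i(q-x_i)=gx_i.
\]
For all $i\ne j$, add $L_1(i,j)$ copies of $(i,j,0)$, $L_2(i,j)$ copies of
$(0,i,j)$ and $L_3(i,j)$ copies of $(j,0,i)$. In each position, $(i,j)$ is now
used $x_ix_j$ times, while $(i,0)$ and $(0,i)$ are each used $gx_i$ times. Add
$g^2$ copies of $(0,0,0)$ and $x_i^2$ copies of each $(i,i,i)$, and apply
Lemma~\ref{lem:lift}.
\end{proof}

\begin{lemma}\label{lem:reflect}
Suppose that $x_i^*\in\{x_i,\,q-x_i\}$ and $0\le x_i^*\le x_i$ for all $i\in[N]$.
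Then every $q$-packing of $(x_1^*,\dots,x_N^*)$ is a $q$-packing of
$(x_1,\dots,x_N)$.
\end{lemma}
\begin{proof}
We have $x_i^*x_j^*\le x_ix_j$ and $x_i^*(q-x_i^*)=x_i(q-x_i)$.
\end{proof}

\section{Circulant construction}\label{sec:circulant}

In this section we enlarge several parts at once by adding triples to a packing.
This additive approach follows the use of frequency arrays in
\cite{KLrational,KLthree}. The added triples come from prolonging transversals of
a back circulant latin square of odd order, which is also the starting point of
\cite{KLthree}. Here the order of that square is the number of parts being
enlarged.

\begin{lemma}\label{lem:circulant}
Let $X=(x_1,\dots,x_N)$ with $x_1\ge\dots\ge x_N>0$, and let $j$ be odd with
$3\le j\le N$. Put $w=x_{j-1}+x_j$ and $T=\sum_{i>j}x_i$, and suppose that
\begin{align}
2T&\le j\lfloor (q-1)/2\rfloor,\label{eq:tail}\\
q-1-\lfloor 2T/j\rfloor&\le(j-1)(w-1).\label{eq:capacity}
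\end{align}
If $X'=(x_1-1,\dots,x_j-1,x_{j+1},\dots,x_N)$ has a $(q-2)$-packing, then $X$ has
a $q$-packing.
\end{lemma}
\begin{proof}
Identify $[j]$ with $\Z_j$ and call its elements residues. We have
$x(q-x)-(x-1)(q-1-x)=q-1$ and $xx'-(x-1)(x'-1)=x+x'-1$. It is therefore enough to
find further triples, each with distinct entries, such that
\begin{itemize}
\item in each coordinate, every residue occurs $q-1$ times and every $l>j$ occurs
$2x_l$ times;
\item in each position, a pair of residues is used at most $w-1$ times, a pair
consisting of a residue and some $l>j$ is used at most $x_l$ times, and no other
pair is used.
\end{itemize}

Write $2T=uj+\rho$ with $0\le\rho<j$, and let $M=q-1-u$. By \eqref{eq:tail},
$M\ge u$, and $M\ge u+2$ if $\rho>0$. For $\lambda\in\Z_j\setminus\{0\}$, define
the orbit
\[
O_\lambda=\{(z,z+\lambda,z+2\lambda)\mid z\in\Z_j\}.
\]
By \eqref{eq:capacity} we may take $M$ orbits, with no value of $\lambda$ taken
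more than $w-1$ times. In the three positions, $O_\lambda$ uses the pairs of
difference $\lambda$, $\lambda$ and $-2\lambda$, once each. Since $j$ is odd,
every triple has distinct entries, and every pair is used at most $w-1$ times in
each position.

Let $*$ be a placeholder. In $u$ of the orbits, replace each triple
$(z,z+\lambda,z+2\lambda)$ by
\[
(*,z+\lambda,z+2\lambda),\quad(z,*,z+2\lambda),\quad(z,z+\lambda,*).
\]
If $\rho>0$, choose two more of the $M$ orbits, say $O_\lambda$ and $O_\mu$, where
possibly $\lambda=\mu$. For $\rho$ different values of $z$, replace their two
triples beginning with $z$ by
\[
(*,z+\lambda,z+2\lambda),\quad(z,*,z+2\mu),\quad(z,z+\mu,*).
\]
Neither operation increases the use of a pair of residues. The first doubles the
occurrences of each residue in an orbit, and the second leaves all occurrences of
residues unchanged. Hence, in each coordinate, every residue occurs $M+u=q-1$
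times and $*$ occurs $uj+\rho=2T$ times.

Fix a coordinate. The $2T$ triples with $*$ in that coordinate are the edges of a
bipartite multigraph, whose two vertex classes are the residues in the other two
coordinates. By construction this multigraph is a union of
$\lceil2T/j\rceil\le T$ matchings, so its edges can be partitioned into $T$
matchings, some perhaps empty. We now equalize them in the standard way
\cite{McD}: if two matchings differ in size by at least two, exchange their edges
along a path component of their union that has more edges from the larger one.
Repeating this gives $T$ matchings of size two. Assign $x_l$ of them to each
$l>j$, and replace $*$ by $l$ in the corresponding triples. Doing this for all
three coordinates gives the required triples.
\end{proof}

Call a sequence of at least two non-negative integers \emph{light} if any two of
its terms sum to at most half of the total.

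\begin{lemma}\label{lem:light}
Let $g\ge0$ and $q=|X|-g>0$, and suppose that every term of $X$ is at most $q/2$.
Then $(g,X)$ is light if either
\begin{enumerate}
\item[(i)] $g$ is at least the second largest term of $X$; or
\item[(ii)] the terms of $X$ other than the two largest sum to at least $q/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Half of the total is $g+q/2=|X|-q/2$. The first expression deals with all pairs
that include $g$, and with all other pairs under (i). The second deals with the
other pairs under (ii).
\end{proof}

\begin{theorem}\label{thm:light}
If $k\ge2$ and $h_1+h_2\le n/2$, then an $\RP(h_1\dots h_k)$ exists.
\end{theorem}
\begin{proof}
Take a counterexample with $n+k$ least. Write it as $(a,X)$, where $a=h_1$ and
$X=(x_1,\dots,x_N)=(h_2,\dots,h_k)$. Let $x_i=0$ for $i>N$, and put
\[
q=|X|-a=n-2a,\qquad \theta=\lfloor(q-1)/2\rfloor,\qquad T_i=\sum_{l>i}x_l.
\]
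Then $x_1\le q/2$ and $\theta\ge q/2-1$. A light partition has at least four
parts, and they are all equal if there are exactly four. So $k\ge5$ by
Theorem~\ref{thm:one}, and then $a\ge4$ by Theorem~\ref{thm:ratio}. If $x_1=x_N$,
then $a\le(k-3)x_1$ and Theorem~\ref{thm:one} or~\ref{thm:two} applies. Hence
$x_1>x_N$, which gives $x_1\ge2$ and $q\ge4$.

\medskip\noindent
\emph{Claim 1. No collection of three or more terms of $X$ with sum $z\le q/2$
has a realization.}

Otherwise replace these terms by the single term $z$. The new partition of $n$ is
light by Lemma~\ref{lem:light}(i) and has fewer parts, so it has a realization.
Replacing its subsquare of order $z$ by a realization of the collection gives a
realization of $(a,X)$, a contradiction.

\medskip\noindent
\emph{Claim 2. At most two terms of $X$ equal $1$.}

For $q\ge6$ this follows from Claim 1 and Theorem~\ref{thm:one}. Suppose that
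$q\in\{4,5\}$, and form $X^*$ by replacing three terms $1$ by one term $q-3$. All
terms of $X^*$ are at most $2$, and $g=|X^*|-q=a+q-6$ satisfies $2\le g<a$. So
$(g,X^*)$ is light and has a realization by minimality. By
Lemmas~\ref{lem:packing} and~\ref{lem:reflect}, $X^*$ has a $q$-packing, which
remains one when the term $q-3$ is raised to $3$. Lemma~\ref{lem:packing} then
gives a realization of $(a,X)$ with the three terms $1$ merged into a term $3$.
Filling that subsquare with an $\RP(1^3)$ gives a contradiction.

\medskip\noindent
\emph{Claim 3. If $2\le i\le N$, $w=x_{i-1}+x_i$ and $T_i\ge w$, then
$5w\ge q+5$.}

Suppose instead that $5w\le q+4$. If $x_{i+2}=x_i$, then $X$ has three equal terms
with sum at most $3w/2\le(5w-4)/2\le q/2$, contrary to Claim 1. So $x_{i+2}<x_i$.
Let $l$ be least such that $x_{i+1}+\dots+x_l\ge w$. Then $l\ge i+2$, and so
$x_l\le x_i-1\le w/2-1$. The partition $(x_{i-1},\dots,x_l)$ is light, and its sum
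is at most $2w-1+x_l\le5w/2-2\le q/2$. It has a realization by minimality, again
contrary to Claim 1.

\medskip
Let $j\ge3$ be the least odd integer such that
\begin{equation}\label{eq:choice}
2T_j\le j\theta\quad\text{and}\quad x_{j+1}\le q/2-1.
\end{equation}
Put $w=x_{j-1}+x_j$. We show that $j\le N$, that \eqref{eq:capacity} holds, and
that $(a',X')$ is light, where $X'$ is as in Lemma~\ref{lem:circulant} and
\[
a'=|X'|-(q-2)=a-j+2.
\]
By minimality $(a',X')$ then has a realization, and Lemmas~\ref{lem:packing}
and~\ref{lem:circulant} give a realization of $(a,X)$, the final contradiction.
Note that every term of $X'$ is at most $(q-2)/2$, as Lemma~\ref{lem:light}
requires.

\medskip\noindent
\emph{Case 1: $j=3$.}
Here $N\ge4$. Since $a\ge x_1$, we have $q\le w+T_3$, while \eqref{eq:choice}
gives $q-1\ge4T_3/3$. Thus $w-1\ge\lceil T_3/3\rceil$, and
\[
q-1-\lfloor2T_3/3\rfloor\le w-1+\lceil T_3/3\rceil\le2(w-1).
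\]
If $x_5<a$, then at most one term of $X'$ exceeds $a'=a-1$, and
Lemma~\ref{lem:light}(i) applies. If $x_5=a$, then $(a',X')$ has total
$n-4\ge6a-4\ge4a$, so again it is light.

\medskip\noindent
\emph{Case 2: $j\ge5$ and $x_{j-1}>q/2-1$.}
Then $x_1=\dots=x_{j-1}=b$, where $b=\lfloor q/2\rfloor\ge2$. Since $x_1>x_N$, we
have $j\le N$. Hence $(j-1)(w-1)\ge4b\ge q-1$. Also
$a'\ge4(b-1)-(2b-1)\ge b-1$, and no term of $X'$ exceeds $b-1$. So
Lemma~\ref{lem:light}(i) applies.

\medskip\noindent
\emph{Case 3: $j\ge5$ and $x_{j-1}\le q/2-1$.}
Write $t=T_{j-2}$. As \eqref{eq:choice} fails for $j-2$,
\begin{equation}\label{eq:big}
2t\ge(j-2)\theta+1\ge3\theta+1\ge 3q/2-2.
\end{equation}
In particular $t>\theta\ge x_{j-1}$, so $j\le N$. Claim 2 now gives $x_3\ge2$.

We have $5w\ge q+5$. This is clear if $q\le5$, and it follows from Claim 3 if
$T_j\ge w$. Otherwise $q\ge6$ and $t\le2w-1$, so \eqref{eq:big} gives $4w\ge3q/2$
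and $5w\ge15q/8\ge q+5$. If $j\ge7$, then $(j-1)(w-1)\ge6q/5$, which gives
\eqref{eq:capacity}. If $j=5$, then
\[
2T_5+20(w-1)=2t+18w-20\ge\Big(\frac{3q}2-2\Big)+\frac{18(q+5)}5-20>5(q-1).
\]
So $\lfloor2T_5/5\rfloor\ge q-1-4(w-1)$, which is \eqref{eq:capacity}.

It remains to show that $(a',X')$ is light. We have
\begin{equation}\label{eq:sum}
|X'|\ge(x_1-1)+(x_2-1)+(x_3-1)+(t-2)\ge x_1+x_2+t-3.
\end{equation}
If $j=5$ then $a'=a-3>0$. If $j\ge7$ then $|X'|>t>2\theta\ge q-2$, so again
$a'>0$. Let $R$ be the sum of the terms of $X'$ other than the two largest. By
Lemma~\ref{lem:light}(ii) it suffices to prove that $R\ge\theta$. If
$x_{j+1}<x_2$, the two largest terms are $x_1-1$ and $x_2-1$, and \eqref{eq:sum}
gives $R\ge t-1\ge\theta$. If $x_{j+1}=x_2$, then $R\ge t-3$ and $t\ge3x_2\ge6$.
This is enough when $\theta\le3$, and for $\theta\ge4$ we get $t\ge\theta+3$ from
\eqref{eq:big}.
\end{proof}

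Lemma~\ref{lem:reflect} carries this theorem to partitions that are not light.

\begin{corollary}\label{cor:general}
Let $k\ge2$ and $q=n-2h_1\ge h_2$, and put $h_i^*=\min\{h_i,q-h_i\}$ for
$2\le i\le k$. If $\sum_{i=2}^kh_i^*\ge q+\max_{i\ge2} h_i^*$, then an
$\RP(h_1\dots h_k)$ exists.
\end{corollary}
\begin{proof}
Let $X^*=(h_2^*,\dots,h_k^*)$ and $g=|X^*|-q$. Then $(g,X^*)$ is light by
Lemma~\ref{lem:light}(i), so $X^*$ has a $q$-packing by Theorem~\ref{thm:light}
and Lemma~\ref{lem:packing}. Now apply Lemma~\ref{lem:reflect}, and
Lemma~\ref{lem:packing} once more.
\end{proof}

\begin{theorem}\label{thm:a}
If $h_1\le\sum_{i=4}^kh_i$, then an $\RP(h_1\dots h_k)$ exists.
\end{theorem}
\begin{proof}
Let $\delta=\sum_{i=3}^kh_i-h_1$, so that $\delta\ge h_3$ and
$q=n-2h_1=h_2+\delta$. If $\delta\ge h_2$, the partition is light. Otherwise
$h_2^*=\delta$ and $h_i^*=h_i\le\delta$ for $i\ge3$. Thus
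$\sum_{i=2}^kh_i^*=h_1+2\delta\ge q+\delta$, and Corollary~\ref{cor:general}
applies.
\end{proof}

\section{Cyclic sequences}\label{sec:cyclic}

The two remaining constructions read triples off cyclic sequences. This ensures
that each index occurs equally often in the three coordinates. Throughout this
section, $r=\sum_{i=4}^kh_i$.

\begin{theorem}\label{thm:b}
If $k\ge6$ and $h_1\le r+h_k$, then an $\RP(h_1\dots h_k)$ exists.
\end{theorem}
\begin{proof}
We use induction on $n$. Put
\[
y=h_k,\qquad\delta=r+h_3-h_1,\qquad g=r+h_3-h_2,\qquad q=n-2h_1=h_2+\delta.
\]
The hypothesis says that $\delta\ge h_3-y$. By Theorem~\ref{thm:a} we may assume
that $h_1>r$, that is, $\delta<h_3$. Then $0\le\delta\le g\le r<h_1$. Consider
the sequence $P^*=(g,\delta,h_3,\dots,h_k)$, whose sum is less than $n$, and let
$r^*$ be the sum of all but its three largest terms. Since
$\delta+h_3+r-g=q$ and $\delta=q-h_2<h_2$, Lemmas~\ref{lem:packing}
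and~\ref{lem:reflect} turn a realization of $P^*$ into an $\RP(h_1\dots h_k)$.

\medskip\noindent
\emph{Case 1: $\delta\ge y$.}
Then $P^*$ has $k$ positive terms, the least of which is $y$. By induction it is
enough to show that its largest term, $\max\{g,h_3\}$, is at most $r^*+y$. If
$\delta\ge h_4$, this holds because $r^*=r$. If $\delta<h_4$, then
$r^*\ge\delta\ge h_3-y$, which suffices unless $g>h_3$. In that event
$r^*=r-h_4+\delta\ge r-y\ge g-y$.

\medskip\noindent
\emph{Case 2: $\delta<y$ and $q\ge h_3+h_4$.}
If $g>h_3$, then $r^*=r-h_4+\delta\ge g$. If $g\le h_3$, then
$r^*\ge y+\delta\ge h_3$, since at least four terms of $P^*$ are at least $y$ and
all are at least $\delta$. Either way, Theorem~\ref{thm:a} applies to $P^*$.

\medskip\noindent
\emph{Case 3: $\delta<y$ and $3y\le q<h_3+h_4$.}
Here $h_3\le y+\delta<2y$, so $q<2h_3<4y$. In the notation of
Corollary~\ref{cor:general} we have $h_2^*=\delta$, $h_3^*=q-h_3$, and
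$h_i^*\ge y$ for $i\ge4$. As $k\ge6$,
\[
\sum_{i=2}^kh_i^*\ge\delta+q-h_3+3y\ge q+2y>q+q/2,
\]
and the corollary applies.

\medskip\noindent
\emph{Case 4: $\delta<y$ and $q<\min\{3y,h_3+h_4\}$.}
If $y=1$, then $\delta=0$, $h_3=1$ and $h_2=q=1$, so Theorem~\ref{thm:two}
applies. Suppose that $y\ge2$. We have $h_1-h_2=r+h_3-q>r-h_4\ge k-4$, so
\[
(h_1-k+2,\;h_2-1,\;\dots,\;h_k-1)
\]
is a non-increasing sequence of positive integers. It satisfies the hypothesis of
the theorem. By induction and Lemma~\ref{lem:packing}, $(h_2-1,\dots,h_k-1)$ has a
$(q-1)$-packing, which we write on the indices $2,\dots,k$.

To obtain a $q$-packing of $(h_2,\dots,h_k)$, it suffices to add triples in which
$i$ occurs $d_i=q-h_i$ times in each coordinate, using each pair at most $2y-1$
times in each position. Let $d=d_k$. Then $0\le d_2\le\dots\le d_k=d\le2y-1$, so
the bound on pairs will hold automatically. If $d=0$ there is nothing to add.
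Otherwise, $d_4+d_5\ge d_2+d_3=\delta+q-h_3\ge d$, and so
$M=\sum_{i=2}^kd_i\ge3d$. Let $f:\Z_M\to\{2,\dots,k\}$ take the value $i$ at
$d_i$ consecutive places, for each $i$, and add the triples
\[
(f(z),f(z+d),f(z+2d)),\qquad z\in\Z_M.
\]
Any two of $z$, $z+d$ and $z+2d$ are at cyclic distance at least $d$, so each
triple has distinct entries. Lemma~\ref{lem:packing} completes the proof.
\end{proof}

For a cyclic sequence $\langle t_1,\dots,t_m\rangle$, its \emph{triples} are the
$m$ triples $(t_i,t_{i+1},t_{i+2})$, with subscripts taken modulo $m$.

\begin{theorem}\label{thm:c}
Let $k\ge3$ and $h_2+h_3\ge n/2$. Then an $\RP(h_1\dots h_k)$ exists if and only
if \eqref{eq:exact} holds.
\end{theorem}
\begin{proof}
Write $a,b,c$ for $h_1,h_2,h_3$, and let $q=b+c+r-a$. From $b+c\ge a+r$ we get
$r\le c$ and $2r\le q\le2c$. Define the non-negative integers
\[
\alpha=(a-b)(c-r),\qquad\beta=(a-c)(b-r),\qquad E=r^2-\sum_{i=4}^kh_i^2.
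\]
Expanding both sides shows that
\[
n^2-\sum_{i=1}^kh_i^2-3(b+c)(a+r)=E-\alpha-\beta.
\]
So \eqref{eq:exact} is the case $S=\{2,3\}$ of Theorem~\ref{thm:necessary}, and
is necessary.

Suppose now that $E-\alpha-\beta=3\ell+\varepsilon$, where $\ell\ge0$ and
$\varepsilon\in\{0,1,2\}$. We build a $q$-packing of $(h_2,\dots,h_k)$. Write $B$
and $C$ for the indices of $b$ and $c$. For the moment, replace each index
$i\ge4$ by a class of $h_i$ points, and let $h(v)$ be the size of the class of the
point $v$. An \emph{arc} is an ordered pair of points from different classes.
There are $E$ arcs.

If $\varepsilon>0$, then $E>0$, and we fix an arc $(u_0,v_0)$ and call it
\emph{special}. If $\varepsilon=2$, we call $(v_0,u_0)$ special as well. Among the
other arcs, give the label $B$ to $\ell+\alpha$ and the label $C$ to a further
$\ell+\beta$. This is possible because
$2\ell+\alpha+\beta+\varepsilon=E-\ell\le E$. For an arc $(u,v)$, take the triples
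of
\[
\langle B,u,v\rangle,\qquad\langle C,u,v\rangle\qquad\text{or}\qquad
\langle B,C,u,v\rangle
\]
according as it has label $B$, has label $C$ or is special. Each arc is then used
at most once in each position. A point $v$ occurs $d(v)$ times in each coordinate,
where $d(v)$ is the number of labelled or special arcs containing it. Note that
$d(v)\le2(r-h(v))\le q-h(v)$.

Let $p^+(v)$ be the greatest number of times that one of the pairs $(v,B)$,
$(C,v)$ has been used in one position. Define $p^-(v)$ in the same way for
$(v,C)$ and $(B,v)$. A labelled arc containing $v$ contributes to just one of
these four pairs, once in each position, and each of the four pairs receives at
most $r-1$ such contributions. The pairs of this kind used by
$\langle B,C,u,v\rangle$ are $(C,u)$ and $(v,B)$ in positions 1 and 2, and
$(u,B)$, $(B,u)$, $(v,C)$ and $(C,v)$ in position 3. Hence the special arcs
together use each such pair at most once in each position. It follows that
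\[
p^\pm(v)\le r\le c\qquad\text{and}\qquad p^+(v)+p^-(v)\le d(v)+1.
\]
Since $0\le q-h(v)-d(v)\le2c-1-d(v)$, there are integers $z^+(v)$ and $z^-(v)$
with
\[
0\le z^\pm(v)\le c-p^\pm(v),\qquad z^+(v)+z^-(v)=q-h(v)-d(v).
\]
For every point $v$, add the triples of $z^+(v)$ copies of $\langle v,B,C\rangle$
and $z^-(v)$ copies of $\langle v,C,B\rangle$.

Now $v$ occurs $q-h(v)$ times in each coordinate, and each pair consisting of $v$
and one of $B,C$ is used at most $c\le b$ times in each position. The pair $(C,B)$
is used at most $rc\le bc$ times in each position. The same bound holds for
$(B,C)$: the special arcs contribute at most two uses, and if there is a special
arc then $p^+(u_0)\ge1$ and $p^+(v_0)\ge1$.

Finally, $\sum_v(q-h(v))=r(b+c-a)+E$ and
$\sum_vd(v)=2(2\ell+\alpha+\beta+\varepsilon)$. So the number of occurrences of
$B$ in each coordinate is
\[
(\ell+\alpha+\varepsilon)+r(b+c-a)+E-2(2\ell+\alpha+\beta+\varepsilon)
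=r(b+c-a)-\beta=b(q-b).
\]
Likewise $C$ occurs $r(b+c-a)-\alpha=c(q-c)$ times. Replacing each point by the
index of its class gives a $q$-packing, and Lemma~\ref{lem:packing} gives the
realization.
\end{proof}

Theorems~\ref{thm:a}, \ref{thm:b} and~\ref{thm:c} together prove
Theorem~\ref{thm:main}. Both of Colbourn's conjectures are special cases.

\begin{corollary}
An $\RP(h_1\dots h_k)$ exists if $k\ge3$ and $h_1=h_3$, or if $k\ge5$ and
$h_1\le(k-2)h_k$.
\end{corollary}
\begin{proof}
Let $h_1=h_3$. If $r\ge h_1$, use Theorem~\ref{thm:a}. If $r<h_1$, then
$h_2+h_3>n/2$ and the left side of \eqref{eq:exact} is zero, so
Theorem~\ref{thm:c} applies. The second statement is Theorem~\ref{thm:ratio} for
$k=5$. For $k\ge6$ it follows from Theorem~\ref{thm:b}, since
$(k-2)h_k\le r+h_k$.
\end{proof}

Theorem~\ref{thm:b} does not extend to $k=5$. The partition $(13,5,5,5,4)$ has
$h_1=r+h_5$, but for $S=\{1,5\}$ the inequality of Theorem~\ref{thm:necessary}
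would read $764\ge765$.

Nor can the hypothesis of Theorem~\ref{thm:a} be relaxed to $h_1\le r+\eta h_3$,
for any fixed $\eta>0$ and $k\ge4$. Indeed, the partition $((h+x)^2h^21^{k-4})$
with $x=\lfloor\eta h\rfloor$ satisfies the relaxed hypothesis. Some of its parts
sum to $\lfloor n/2\rfloor$, so Theorem~\ref{thm:necessary} requires
$n^2-4\sum h_i^2\ge-3$. This fails for large $h$, because
$n^2-4\sum h_i^2=-4x^2+O(h)$.

We end with the case in which the subsquares need not cover every row. A latin
square of order $n$ with pairwise disjoint subsquares of orders
$h_1\ge\dots\ge h_k$ is an \emph{incomplete latin square}, written
$\ILS(n;h_1\dots h_k)$. Kemp and Lefevre \cite{KLthree} showed that one exists for
$n\ge2h_1+\sum h_i$, and Kemp \cite{Kils} lowered this bound to $h_1+\sum h_i$.
The next bound is smaller still for every $k\ge4$.

\begin{theorem}
If $k\ge3$ and $n\ge\max\{\sum_{i=1}^kh_i,\;2h_1+h_2+h_3\}$, then an
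$\ILS(n;h_1\dots h_k)$ exists.
\end{theorem}
\begin{proof}
Add $n-\sum h_i$ parts of size $1$. In the resulting partition of $n$, the parts
after the third sum to $n-h_1-h_2-h_3\ge h_1$, so Theorem~\ref{thm:a} applies.
\end{proof}

By Theorems~\ref{thm:light} and~\ref{thm:c}, every partition for which the
question of Fuchs remains open satisfies $h_2+h_3<n/2<h_1+h_2$.

\end{document}
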